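\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{Universal Polish groups with ample generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

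\begin{document}

\maketitle

\begin{abstract}
We prove that every Polish group embeds into a contractible Polish group with ample generics. Kaïchouh and Le Maître had obtained this for groups which already have ample generics. It follows that a group with ample generics need not be quasi non-archimedean, which answers a question of Gelander and Le Maître. We also determine which full groups of non-singular equivalence relations have ample generics. In the ergodic type III case this happens only for hyperfinite relations, as Kaïchouh and Le Maître conjectured.
\end{abstract}

A Polish group $G$ has \textbf{ample generics} when, for each $n\geq1$, its action on $G^n$ by simultaneous conjugation admits a comeager orbit. The idea goes back to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}. It was developed by Kechris and Rosendal \cite{KR}, who showed that it forces all homomorphisms from $G$ to separable topological groups to be continuous. The early examples, such as the permutation group $\mathfrak S_\infty$ or the homeomorphism group of the Cantor space \cite{Kw}, were all non-archimedean, that is, isomorphic to closed subgroups of $\mathfrak S_\infty$.

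Examples of a different nature appeared in 2015. Malicki \cite{Mal} found some among the Polishable subgroups of $\mathfrak S_\infty$, and Kaïchouh and Le Maître \cite{KLM} found connected ones. They proved that ample generics pass from $G$ to the contractible group $\LL^0(X,\mu,G)$ of measurable maps, so that a Polish group with ample generics always embeds into a contractible one. They also proved that full groups of hyperfinite ergodic type III equivalence relations have ample generics. The first construction cannot produce ample generics from a group which lacks them: Kwiatkowska and Malicki \cite{KwM} showed that $\LL^0(X,\mu,G)$ has ample generics only if $G$ does.

All these examples are subject to a strong restriction. Following Gelander and Le Maître \cite{GLM}, call a topological group \textbf{quasi non-archimedean} if for every $n$ and every neighborhood $U$ of the identity, there is a neighborhood $V$ of the identity such that any $n$ elements of $V$ generate a subgroup contained in $U$. Non-archimedean groups, full groups and Malicki's groups have this property, and it passes from $G$ to $\LL^0(X,\mu,G)$ and to subgroups. So none of the groups above contains a copy of $\R$ or of the circle. Gelander and Le Maître asked whether some Polish group with ample generics fails to be quasi non-archimedean \cite[Question 6.5]{GLM}.

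Our main result says that ample generics put no restriction at all on closed subgroups.

\begin{thmi}[Cor. \ref{cor:contractible}]\label{thmi:main}
Every Polish group is isomorphic to a closed subgroup of a contractible Polish group with ample generics.
\end{thmi}

Applying this to $\R$ gives a positive answer to Gelander and Le Maître's question. Applying it to Uspenskij's universal Polish group \cite{Usp}, we get a single contractible Polish group with ample generics which contains all Polish groups.

Here is the idea of the construction. Let $A$ be the group to be embedded, and consider an $n$-tuple in an unrestricted wreath product $A^I\rtimes\Sym(I)$. If the tuple defines a free action of the free group $\FF_n$ on $I$, its $A$-valued part can be conjugated away. We therefore look for a topology in which freeness is both a dense and an open condition. We take $I=F^m$, where $F$ is a free group, and let $m$ grow. On the union of the resulting wreath products, we define a topology for which translating a remote coordinate is a small perturbation, and for which small perturbations do not affect the first coordinates. The former feature makes freeness dense and the latter makes it open. Completing a suitable separable subgroup gives a Polish group with ample generics containing $A$, and the $\LL^0$ construction of \cite{KLM} makes it contractible.

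Our second result concerns full groups. Kaïchouh and Le Maître conjectured that the full group of an ergodic type III equivalence relation cannot have ample generics unless the relation is hyperfinite \cite[Sec. 5]{KLM}. We prove this as part of a characterization which assumes neither ergodicity nor type III. Points whose class is a singleton are fixed by the full group, so nothing is lost by excluding them.

\begin{thmi}[Thm. \ref{thm:full}]\label{thmi:full}
Let $\RR$ be a non-singular equivalence relation on a standard probability space $(X,\mu)$, none of whose classes is a singleton. The following are equivalent.
\begin{enumerate}[(1)]
\item The full group $[\RR]$ has ample generics.
\item There is a comeager diagonal conjugacy class in $[\RR]^2$.
\item $\RR$ is hyperfinite and preserves no probability measure which is absolutely continuous with respect to $\mu$.
\end{enumerate}
\end{thmi}

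In particular, the full group of an ergodic relation has ample generics exactly when the relation is hyperfinite and of type II$_\infty$ or III. Our proof that (3) implies (1) adapts the one given in \cite{KLM} for the ergodic type III case. The link between hyperfiniteness and the density of tuples with finite orbits is due to Eisenmann and Glasner \cite{EG} in the measure-preserving setting. The new ingredient is Proposition \ref{prop:periodic}, which says that the conjugacy class of a tuple is meager unless almost all its orbits are finite.

\section{A criterion for comeager orbits}

We first fix some notation. An \textbf{embedding} of topological groups is a homomorphism which is a homeomorphism onto its image. An embedding between Polish groups always has closed image (see \cite[Sec. 2.2]{Gao}).

Let $\FF_n$ be the free group on generators $x_1,\dots,x_n$. If $\bar g=(g_1,\dots,g_n)$ is a tuple in a group $G$ and $w\in\FF_n$, then $w(\bar g)$ denotes the image of $w$ under the homomorphism sending $x_i$ to $g_i$. Thus a tuple of permutations is the same thing as an action of $\FF_n$. For $s\in G$ we write $s\cdot\bar g=(sg_1s\inv,\dots,sg_ns\inv)$.

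Both theorems rely on the following standard lemma (compare \cite[Sec. 3]{KR}).

\begin{lem}\label{lem:criterion}
Let a Polish group $G$ act continuously on a Polish space $Y$, and let $y\in Y$ have a dense orbit. Suppose that $V\cdot y$ is somewhere dense for every neighborhood $V$ of the identity. Then $G\cdot y$ is comeager.
\end{lem}

\begin{proof}
Suppose that $G\cdot y$ is covered by closed nowhere dense sets $C_k$, $k\in\N$. By the Baire category theorem, one of the closed sets $\{g\in G:g\cdot y\in C_k\}$ contains a set $gV$, where $V$ is a neighborhood of the identity. Then $V\cdot y\subseteq g\inv\cdot C_k$ is nowhere dense, a contradiction. So $G\cdot y$ is not meager. Being analytic, it has the Baire property, hence is comeager in a nonempty open set $O$. By invariance it is comeager in $G\cdot O$, which is open and dense.
\end{proof}

\section{An increasing union of wreath products}\label{sec:H}

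Until the end of Section \ref{sec:completion}, $A$ is a fixed Polish group. We choose a compatible left-invariant metric $d$ on $A$ and put $\|a\|=d(a,1)$, so that $\|a\inv\|=\|a\|$ and $\|ab\|\leq\|a\|+\|b\|$.

Let $F$ be a free group of rank two, with word length $|\cdot|$. Let $\Omega$ be the set of sequences $\omega=(\omega_k)_{k\geq1}$ of elements of $F$ such that $\omega_k=1$ for all but finitely many $k$. The \textbf{height} of $\omega\in\Omega$ is
$$h(\omega)=\sum_{k\geq1}\frac{|\omega_k|}{k}.$$
Given $m\geq0$, we will write $\omega=(u,\eta)$, where $u=(\omega_1,\dots,\omega_m)\in F^m$ and $\eta=(\omega_k)_{k>m}$. Accordingly, $h(\omega)=h(u)+h(\eta)$, where $h(u)$ is the sum of the first $m$ terms above and $h(\eta)$ is the sum of the others. Note that for every $r>0$, the set
$$K(m,r)=\{u\in F^m:h(u)\leq r\}$$
is finite.

\begin{df}
For $m\geq0$, let $H_m$ be the group of permutations of $\Omega\times A$ of the form
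\begin{equation}\label{eq:Hm}
g(u,\eta,a)=(\sigma(u),\eta,f(u)a),
\end{equation}
where $\sigma$ is any permutation of $F^m$ and $f:F^m\to A$ is any map. We have $H_m\subseteq H_{m+1}$, and we let $H=\bigcup_{m\geq 0}H_m$.
\end{df}

So $H_m$ is the wreath product $A^{F^m}\rtimes\Sym(F^m)$, and we identify $H_0$ with $A$. Forgetting the coordinate $\eta$, we can also view $H_m$ as the group of all permutations of $F^m\times A$ which commute with the right translation action of $A$.

Every $g\in H$ can be written as $g(\omega,a)=(g\omega,c(g,\omega)a)$. This defines an action of $H$ on $\Omega$ and a map $c:H\times\Omega\to A$ satisfying
\begin{equation}\label{eq:cocycle}
c(gg',\omega)=c(g,g'\omega)\,c(g',\omega)\quad\text{and}\quad c(g\inv,g\omega)=c(g,\omega)\inv.
\end{equation}
Let $N_m$ be the subgroup of those $g\in H$ such that for every $\omega\in\Omega$, the sequences $\omega$ and $g\omega$ have the same first $m$ coordinates.

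\begin{df}
For $m\geq0$ and $r,\eps>0$, let $V(m,r,\eps)$ be the set of $g\in N_m$ such that for all $\omega\in\Omega$,
\begin{equation}\label{eq:small}
\min(h(\omega),h(g\omega))\leq r\ \Longrightarrow\ |h(g\omega)-h(\omega)|\leq\eps\ \text{ and }\ \|c(g,\omega)\|\leq\eps.
\end{equation}
\end{df}

\begin{prop}\label{prop:topology}
The sets $V(m,r,\eps)$ form a basis of neighborhoods of the identity for a metrizable group topology on $H$. The inclusion of $A$ into $H$ is an embedding.
\end{prop}

\begin{proof}
The set $V(m,r,\eps)$ contains the identity, and it shrinks when $m$ or $r$ increases or when $\eps$ decreases. So these sets form a filter basis, in which the sets $V(j,j,1/j)$, $j\geq1$, are cofinal. Each of them is symmetric by \eqref{eq:cocycle}.

Let us check that $V(m,r+\eps,\eps/2)^2\subseteq V(m,r,\eps)$. Take $g,g'\in V(m,r+\eps,\eps/2)$ and $\omega\in\Omega$ such that $h(\omega)\leq r$ or $h(gg'\omega)\leq r$. In both cases $h(g'\omega)\leq r+\eps$. Hence the defining condition applies to $g'$ at $\omega$ and to $g$ at $g'\omega$. By the triangle inequality and \eqref{eq:cocycle}, we get $|h(gg'\omega)-h(\omega)|\leq\eps$ and $\|c(gg',\omega)\|\leq\eps$.

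We now turn to conjugation. Given $g\in H$ and $V(m,r,\eps)$, we must find a basic set $V'$ such that $g\inv V'g\subseteq V(m,r,\eps)$. After increasing $m$, we may assume that $g\in H_m$, and we write $g$ as in \eqref{eq:Hm}. Put
$$r'=r+\max_{u\in K(m,r)}h(\sigma(u)).$$
As $K(m,r)$ is finite, there is $\eps'\in(0,\eps]$ such that $\|f(u)\inv bf(u)\|\leq\eps$ whenever $u\in K(m,r)$ and $\|b\|\leq\eps'$. Let $v\in V':=V(m,r',\eps')$ and $(u,\eta)\in\Omega$. Since $v\in N_m$, we have $v(\sigma(u),\eta)=(\sigma(u),\eta')$ for some $\eta'$. Setting $b=c(v,(\sigma(u),\eta))$, we get
$$g\inv vg(u,\eta,a)=(u,\eta',f(u)\inv bf(u)a).$$
In particular $g\inv vg\in N_m$. Suppose that $(u,\eta)$ or $(u,\eta')$ has height at most $r$. Then $u\in K(m,r)$, and $(\sigma(u),\eta)$ or $(\sigma(u),\eta')$ has height at most $r'$. It follows that $|h(\eta')-h(\eta)|\leq\eps'$ and $\|b\|\leq\eps'$. Therefore $|h(u,\eta')-h(u,\eta)|\leq\eps$ and $\|f(u)\inv bf(u)\|\leq\eps$, which shows that $g\inv vg\in V(m,r,\eps)$.

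We have thus defined a first-countable group topology. An element $g$ which lies in all the basic sets acts trivially on $\Omega$ and has $c(g,\omega)=1$ for all $\omega$, so it is the identity. The topology is then Hausdorff, hence metrizable by the Birkhoff--Kakutani theorem. Finally, $A\cap V(m,r,\eps)=\{a\in A:\|a\|\leq\eps\}$, so $A$ inherits its original topology.
\end{proof}

For $z\in F$ and $k\geq1$, let $t_k(z)\in H_k$ be the \textbf{translation} which replaces the coordinate $\omega_k$ by $z\omega_k$ and changes nothing else. It belongs to $N_{k-1}$, changes heights by at most $|z|/k$, and satisfies $c(t_k(z),\omega)=1$ for all $\omega$. Hence
\begin{equation}\label{eq:translations}
\lim_{k\to\infty}t_k(z)=1\quad\text{for every }z\in F.
\end{equation}

\section{Free tuples form a dense open conjugacy class}

\begin{df}
A tuple $\bar g\in H^n$ is \textbf{free} if there is $m$ such that $\bar g\in H_m^n$ and the action of $\FF_n$ on $F^m$ defined by $\bar g$ is free.
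\end{df}

If $m$ is as in the definition and $m'>m$, the action on $F^{m'}$ is free as well. Moreover it has infinitely many orbits, because it does not change the last coordinate.

\begin{lem}\label{lem:dense}
Let $\Gamma$ be a subgroup of $H$ containing all the translations $t_k(z)$. Then for every $n\geq1$, the free tuples of $\Gamma^n$ are dense in $\Gamma^n$.
\end{lem}

\begin{proof}
Choose $z_1,\dots,z_n\in F$ which freely generate a subgroup of $F$. Let $\bar g\in\Gamma^n$, say $\bar g\in H_m^n$. For $k>m$, the tuple $(g_1t_k(z_1),\dots,g_nt_k(z_n))$ lies in $(\Gamma\cap H_k)^n$. In the corresponding action on $F^k$, a word $w$ multiplies the last coordinate on the left by $w(z_1,\dots,z_n)$, so this action is free. By \eqref{eq:translations}, these tuples converge to $\bar g$ as $k\to\infty$.
\end{proof}

The next lemma is a form of the classical fact that every cocycle of a free action on a set is a coboundary, a special case of Shapiro's lemma.

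\begin{lem}\label{lem:conjugate}
Any two free $n$-tuples are diagonally conjugate in $H$.
\end{lem}

\begin{proof}
Let $\bar g$ and $\bar g'$ be free. Take $m$ so large that both lie in $H_m^n$ and act freely on $F^m$ with infinitely many orbits. Let $D,D'\subseteq F^m$ be sets of orbit representatives for the two actions, and fix a bijection $\beta:D\to D'$. Each point of $F^m\times A$ is uniquely of the form $w(\bar g)(u,a)$ with $w\in\FF_n$, $u\in D$ and $a\in A$, and the same holds for $\bar g'$ and $D'$. So the formula
$$s\big(w(\bar g)(u,a)\big)=w(\bar g')(\beta(u),a)$$
defines a permutation $s$ of $F^m\times A$. It commutes with the right action of $A$, hence belongs to $H_m$, and $sg_i=g_i's$ for all $i$.
\end{proof}

The key point is that nearby tuples are conjugate by a small element.

\begin{lem}\label{lem:local}
Let $\bar g\in H^n$ be free and let $V$ be a neighborhood of the identity in $H$. Then $V\cdot\bar g$ is a neighborhood of $\bar g$ in $H^n$.
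\end{lem}

\begin{proof}
We may assume that $V=V(m,r,\eps)$, where $m$ is so large that $\bar g$ lies in $H_m^n$ and acts freely on $F^m$. Let $D$ be a set of orbit representatives for this action. For $u\in F^m$, let $w_u$ be the unique element of $\FF_n$ such that $u\in w_u(\bar g)D$. Then $w_{g_iu}=x_iw_u$ for all $i$.

Let $O$ be the set of tuples $\bar g'\in H^n$ such that
\begin{enumerate}[(a)]
\item $g_i'g_i\inv\in N_m$ for all $i\in\{1,\dots,n\}$, and
\item $w_u(\bar g')w_u(\bar g)\inv\in V$ for all $u\in K(m,r)$.
\end{enumerate}
The sets $N_m$ and $V$ are neighborhoods of the identity, word maps are continuous and $K(m,r)$ is finite, so $O$ is a neighborhood of $\bar g$. We fix $\bar g'\in O$ and show that $\bar g'\in V\cdot\bar g$.

For $u\in F^m$, let $E_u$ be the set of $(\omega,a)\in\Omega\times A$ such that $\omega$ begins with $u$, and put
$$s_u=w_u(\bar g')w_u(\bar g)\inv.$$
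By (a), the elements $g_i$ and $g_i'$ induce the same permutation of the partition $(E_u)_{u\in F^m}$. Hence $s_u$ maps $E_u$ onto itself, and there is a permutation $s$ of $\Omega\times A$ which coincides with $s_u$ on $E_u$ for each $u$. Choose $M\geq m$ such that $\bar g'\in H_M^n$. All the $s_u$ belong to $H_M$, and membership in $E_u$ depends only on the first $M$ coordinates, so $s\in H_M$. Clearly $s\in N_m$.

From $w_{g_iu}=x_iw_u$ we get $s_{g_iu}=g_i's_ug_i\inv$. Thus for every $y\in E_u$,
$$sg_i(y)=s_{g_iu}g_i(y)=g_i's_u(y)=g_i's(y),$$
which means that $s\cdot\bar g=\bar g'$.

It remains to check that $s$ satisfies \eqref{eq:small}. Let $\omega\in\Omega$ be such that $\omega$ or $s\omega$ has height at most $r$. These two sequences begin with the same $u\in F^m$, which must then belong to $K(m,r)$. We have $s\omega=s_u\omega$ and $c(s,\omega)=c(s_u,\omega)$, and $s_u\in V$ by (b). This gives the two required inequalities, so $s\in V$.
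\end{proof}

\begin{rmq}
The height is what makes Lemmas \ref{lem:dense} and \ref{lem:local} compatible. Errors accumulate along the infinite orbits of $\bar g$, so we can only control $s$ on finitely many of the sets $E_u$. The set $\{h\leq r\}$ involves only finitely many $u\in F^m$, and yet translations of remote coordinates map it into $\{h\leq r+\eps\}$.
\end{rmq}

\section{Every Polish group embeds into a group with ample generics}\label{sec:completion}

The group $H$ is not separable, so we pass to a subgroup containing enough conjugating elements before taking a completion.

\begin{thm}\label{thm:embed}
Every Polish group $A$ embeds into a Polish group with ample generics.
\end{thm}

\begin{proof}
Let $H$ be the group associated with $A$ in Section \ref{sec:H}. Put $V_0=H$, and $V_j=V(j,j,1/j)$ for $j\geq1$. We define an increasing sequence $(\Gamma_l)$ of countable subgroups of $H$. Let $\Gamma_0$ be generated by a countable dense subset of $A$ and by all the translations $t_k(z)$. Given $\Gamma_l$, consider all $n\geq1$, $j\geq0$ and $\bar g,\bar g'\in\Gamma_l^n$ such that $\bar g'\in V_j\cdot\bar g$, and choose each time some $s\in V_j$ with $s\cdot\bar g=\bar g'$. Let $\Gamma_{l+1}$ be generated by $\Gamma_l$ and these countably many elements. The countable group $\Gamma=\bigcup_l\Gamma_l$ then satisfies
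\begin{equation}\label{eq:closed}
(V_j\cap\Gamma)\cdot\bar g=(V_j\cdot\bar g)\cap\Gamma^n\quad\text{for all }n\geq1,\ j\geq0\text{ and }\bar g\in\Gamma^n.
\end{equation}

The closure of $\Gamma$ in $H$ is a separable metrizable group containing $A$. Its completion $G$ with respect to the two-sided uniformity is a Polish group (see \cite[Sec. 2.1]{Gao}). By Proposition \ref{prop:topology} the group $A$ embeds into $G$, and $\Gamma$ is a dense subgroup of $G$.

Fix $n\geq1$ and a free tuple $\bar g\in\Gamma^n$. By Lemma \ref{lem:conjugate} and the case $j=0$ of \eqref{eq:closed}, the set $\Gamma\cdot\bar g$ contains every free tuple of $\Gamma^n$. By Lemma \ref{lem:dense} it is dense in $\Gamma^n$, so $G\cdot\bar g$ is dense in $G^n$.

Now let $V$ be a neighborhood of the identity in $G$, and choose $j$ such that $V_j\cap\Gamma\subseteq V$. By Lemma \ref{lem:local} and \eqref{eq:closed}, the set $V\cdot\bar g$ contains a neighborhood of $\bar g$ in $\Gamma^n$. So it contains $O\cap\Gamma^n$ for some nonempty open set $O\subseteq G^n$, and it is dense in $O$. By Lemma \ref{lem:criterion}, the orbit $G\cdot\bar g$ is comeager in $G^n$.
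\end{proof}

From now on $(X,\mu)$ is a standard probability space, that is, a copy of $[0,1]$ with the Lebesgue measure.

\begin{cor}\label{cor:contractible}
Every Polish group is isomorphic to a closed subgroup of a contractible Polish group with ample generics. The latter can be chosen to be the same for all Polish groups.
\end{cor}

\begin{proof}
By \cite{Usp}, every Polish group embeds into the homeomorphism group of the Hilbert cube. By Theorem \ref{thm:embed}, this group embeds into a Polish group $G$ with ample generics. The group $\LL^0(X,\mu,G)$ of measurable maps from $X$ to $G$, with the topology of convergence in measure, is Polish and contractible, and the constant maps form a copy of $G$ in it. Since $G$ has ample generics, so does $\LL^0(X,\mu,G)$ by \cite[Thm. 2]{KLM}.
\end{proof}

\section{Non-meager conjugacy classes in full groups}

We now come to Theorem \ref{thmi:full}. A \textbf{non-singular equivalence relation} $\RR$ on $(X,\mu)$ is the orbit relation of a Borel action of a countable group which preserves the null sets. Its \textbf{pseudo-full group} $[[\RR]]$ consists of the Borel bijections between Borel subsets of $X$ whose graph is contained in $\RR$. Those whose domain and range are $X$ form the \textbf{full group} $[\RR]$. We disregard null sets throughout. The metric
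$$d_u(S,T)=\mu(\{x\in X:S(x)\neq T(x)\})$$
induces a Polish group topology on $[\RR]$. We will often use that, by absolute continuity, $\mu(B_j)\to0$ implies $\mu(\varphi(B_j))\to0$ for every fixed $\varphi\in[[\RR]]$.

An equivalence relation is \textbf{finite} if all its classes are finite, and \textbf{aperiodic} if all its classes are infinite. It is \textbf{hyperfinite} if, on a conull set, it is an increasing union of finite Borel equivalence relations. The orbits of a tuple $\bar T\in[\RR]^n$ are the orbits in $X$ of the group it generates, and we say that $\bar T$ is \textbf{periodic} if almost every point has a finite orbit. We fix a Borel linear order on $X$, and recall three standard facts.
\begin{enumerate}[(F1)]
\item The orbit relation of a single Borel bijection is hyperfinite \cite[Thm. 6.6]{KM}.
\item For every aperiodic countable Borel equivalence relation, there is a decreasing sequence of Borel sets with empty intersection, each of which meets every class \cite[Lem. 6.7]{KM}.
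\item For every $k\geq1$, every aperiodic countable Borel equivalence relation has a Borel subrelation whose classes all have exactly $k$ elements \cite[Prop. 7.4]{KM}.
\end{enumerate}

\begin{lem}\label{lem:approx}
Periodic elements are dense in $[\RR]$. If $\RR$ is hyperfinite, periodic tuples are dense in $[\RR]^n$ for every $n$.
\end{lem}

\begin{proof}
Suppose that $\RR$ is the increasing union of finite Borel subrelations $\RR_k$, and let $T\in[\RR]$. In each $\RR_k$-class, restrict $T$ to the points whose image stays in the class. Extend this partial injection to a permutation of the class by matching the remaining points in increasing order. This gives elements $T^{(k)}\in[\RR_k]$ which converge to $T$. Doing this for each entry of a tuple proves the second assertion. For the first one, apply the same argument to the orbit relation of $T$, which is hyperfinite by (F1).
\end{proof}

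To show that a conjugacy class is meager, we will insert cycles of a length which rarely occurs for the given tuple into all the infinite orbits of an arbitrary one.

\begin{prop}\label{prop:periodic}
Let $\RR$ be a non-singular equivalence relation and let $\bar T\in[\RR]^n$. If the diagonal conjugacy class of $\bar T$ is not meager, then $\bar T$ is periodic.
\end{prop}

\begin{proof}
Let $\bar S\in[\RR]^n$ and let $r,k\geq1$ be integers. The \emph{$r$-ball} of $x\in X$ is the set of points $w(\bar S)x$, where $w\in\FF_n$ has length at most $r$. Define
\begin{align*}
P_{r,k}(\bar S)&=\{x\in X:\text{the $r$-ball of $x$ meets an $S_1$-orbit of cardinality $k$}\},\\
Q_r(\bar S)&=\{x\in X:\text{the $\bar S$-orbit of $x$ has at most $r$ points}\}.
\end{align*}
Note that $x\in Q_r(\bar S)$ if and only if its $r$-ball has at most $r$ points. So whether $x$ belongs to either set depends only on the points $w(\bar S)x$ for $w$ of length at most $r+k$. It follows that $\mu(P_{r,k}(\bar S)\cup Q_r(\bar S))$ is a continuous function of $\bar S$. Moreover, when $r$ is fixed, each point belongs to $P_{r,k}(\bar T)$ for only finitely many $k$, so
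\begin{equation}\label{eq:rare}
\lim_{k\to\infty}\mu(P_{r,k}(\bar T))=0.
\end{equation}

For $j\geq1$, let $O_j$ be the set of $\bar S\in[\RR]^n$ for which there are $r,k\geq1$ such that
\begin{equation}\label{eq:Oj}
\mu(P_{r,k}(\bar T))<\frac1j\quad\text{and}\quad\mu(P_{r,k}(\bar S)\cup Q_r(\bar S))>1-\frac1j.
\end{equation}
This is an open set. Let us prove that it is dense.

By Lemma \ref{lem:approx}, it is enough to approximate a tuple $\bar S$ such that all $S_1$-orbits are finite. Fix $\eps>0$ and let $Y$ be the union of the infinite $\bar S$-orbits. By (F2), there are Borel sets $M_l\subseteq Y$ which decrease to the empty set and meet every infinite $\bar S$-orbit. As the $S_1$-orbits are finite, the $S_1$-saturations of the $M_l$ have the same properties, so we may assume that each $M_l$ is $S_1$-invariant. Each $M_l$ meets each infinite $\bar S$-orbit in an infinite set, since a decreasing sequence of nonempty finite sets has nonempty intersection. Let $M$ be one of the $M_l$ with $\mu(M)<\eps$.

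Every orbit is finite or meets $M$. So we can fix $r$ such that the set
$$B=Q_r(\bar S)\cup\{x\in X:\text{the $r$-ball of $x$ meets }M\}$$
has measure greater than $1-1/j$. We then use \eqref{eq:rare} to choose $k$ with $\mu(P_{r,k}(\bar T))<1/j$. The restriction of $\RR$ to $M$ is aperiodic, so by (F3) there is a bijection $C:M\to M$ in $[[\RR]]$ all of whose orbits have cardinality $k$. Let $S_1'$ be equal to $C$ on $M$ and to $S_1$ elsewhere, and let $\bar S'=(S_1',S_2,\dots,S_n)$. Then $d_u(S_1,S_1')<\eps$.

The finite $\bar S$-orbits are disjoint from $M$, so $Q_r(\bar S)\subseteq Q_r(\bar S')$. If the $r$-ball of $x$ for $\bar S$ meets $M$, let $w$ be a shortest word with $w(\bar S)x\in M$. When we apply the letters of $w$ one after the other to $x$, each of them is applied to a point outside $M$. There the two tuples agree, and so do their inverses. Hence $w(\bar S')x=w(\bar S)x\in M$, and $x\in P_{r,k}(\bar S')$. We conclude that $B\subseteq P_{r,k}(\bar S')\cup Q_r(\bar S')$, so $\bar S'\in O_j$. This proves that $O_j$ is dense.

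Since the conjugacy class of $\bar T$ is not meager, there is $U\in[\RR]$ such that $\bar S=U\cdot\bar T$ belongs to every $O_j$. Let $r_j,k_j$ be as in \eqref{eq:Oj}, and put $P_j=P_{r_j,k_j}(\bar T)$ and $Q_j'=Q_{r_j}(\bar T)$. We have
$$P_{r_j,k_j}(\bar S)\cup Q_{r_j}(\bar S)=U(P_j\cup Q_j'),$$
and the measure of this set tends to $1$. By non-singularity $\mu(P_j\cup Q_j')\to1$. But $\mu(P_j)\to0$, so $\mu(Q_j')\to1$, and $\bar T$ is periodic.
\end{proof}

\section{Full groups with ample generics}

Call a Borel set $B\subseteq X$ \textbf{large} if some element of $[[\RR]]$ has domain $X$ and range contained in $B$. The Schröder--Bernstein argument then gives an element of $[[\RR]]$ with domain $X$ and range exactly $B$. So any large set can be mapped onto any other by an element of $[[\RR]]$.

The next lemma is a well-known form of Hopf's theorem. As in \cite[Sec. 3]{KLM}, we rely on the following result of Hajian and Ito \cite[Thm. 1]{HI}: if a non-singular action of a countable group preserves no equivalent finite measure, then some set of positive measure has infinitely many pairwise disjoint translates.

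\begin{lem}\label{lem:hopf}
Suppose that $\RR$ preserves no probability measure which is absolutely continuous with respect to $\mu$. Then $X$ has a partition $(X_j)_{j\in\N}$ into large sets.
\end{lem}

\begin{proof}
Let $\Delta$ be a countable group whose action induces $\RR$. The Hajian--Ito theorem applies to every invariant set of positive measure. By exhaustion, we find countably many Borel sets $W_p$, each having infinitely many pairwise disjoint translates, whose saturations $\Delta W_p$ partition $X$. For each $p$, choose pairwise disjoint translates $\gamma_{p,j,\delta}W_p$ indexed by $(j,\delta)\in\N\times\Delta$, and partition $\Delta W_p$ into Borel sets $B_{p,\delta}\subseteq\delta W_p$. For each $j$, the map which is equal to $\gamma_{p,j,\delta}\delta\inv$ on every $B_{p,\delta}$ is an element of $[[\RR]]$ with domain $X$. The ranges of these maps are pairwise disjoint large sets, and we add the rest of $X$ to one of them.
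\end{proof}

\begin{df}
Let $\FF_n$ act on a Borel set $Y\subseteq X$ by elements of $[[\RR]]$. The action is \textbf{rich} if its orbits are finite and if for every finite index subgroup $\Lambda\leq\FF_n$, there is a large set $B\subseteq Y$ whose points have stabilizer $\Lambda$ and lie in pairwise distinct orbits.
\end{df}

Rich actions will play the role of the set $\mathcal E_n$ from \cite[Sec. 4]{KLM}.

\begin{lem}\label{lem:rich}
Given two rich actions of $\FF_n$, on $Y$ and on $Y'$, there is an equivariant bijection $Y\to Y'$ which belongs to $[[\RR]]$.
\end{lem}

\begin{proof}
Let $\Lambda$ range over a set of representatives of the conjugacy classes of finite index subgroups of $\FF_n$. For each $\Lambda$, take a large set $B\subseteq Y$ as in the definition. From every orbit which misses $B$ but contains a point with stabilizer $\Lambda$, add to $B$ the least such point. We obtain large sets $B_\Lambda$, consisting of points with stabilizer $\Lambda$, whose union meets each orbit exactly once. Define $B_\Lambda'\subseteq Y'$ in the same way, and choose bijections $\psi_\Lambda:B_\Lambda\to B_\Lambda'$ in $[[\RR]]$. The desired map sends $wx$ to $w\psi_\Lambda(x)$, for $w\in\FF_n$ and $x\in B_\Lambda$.
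\end{proof}

\begin{thm}\label{thm:full}
Let $\RR$ be a non-singular equivalence relation on $(X,\mu)$, none of whose classes is a singleton. The following are equivalent.
\begin{enumerate}[(1)]
\item The full group $[\RR]$ has ample generics.
\item There is a comeager diagonal conjugacy class in $[\RR]^2$.
\item $\RR$ is hyperfinite and preserves no probability measure which is absolutely continuous with respect to $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

\medskip
\emph{(2) implies (3).} Fix elements $T_0,T_1,\dots$ of $[\RR]$ whose graphs cover $\RR$. Suppose that $\RR$ preserves a probability measure $\nu\ll\mu$. The function $(S_1,S_2)\mapsto\nu(\supp S_1)$ is continuous and invariant under conjugation. As there is a dense conjugacy class, this function is constant, hence zero. This is impossible, because the supports of the $T_i$ cover $X$. So there is no such $\nu$.

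Fix $n\geq1$. Grouping the pieces given by Lemma \ref{lem:hopf}, we partition $X$ into large sets $Y_0,\dots,Y_{n-1}$, and we choose bijections $\varphi_i:X\to Y_i$ in $[[\RR]]$. Put $\varphi_n=\varphi_0$, and define $S_1,S_2\in[\RR]$ by
$$S_1(\varphi_i(x))=\varphi_{i+1}(x)\quad\text{and}\quad S_2(\varphi_i(x))=\varphi_i(T_i(x))\qquad(x\in X,\ 0\leq i<n).$$
Then $S_1^{-i}S_2S_1^i\varphi_0=\varphi_0T_i$ for all $i<n$. By (2) and Proposition \ref{prop:periodic}, periodic pairs are dense in $[\RR]^2$. If $\bar S'$ is a periodic pair close enough to $(S_1,S_2)$, then for all $x$ outside a set of measure at most $2^{-n}$ we still have
$$(S_1')^{-i}S_2'(S_1')^i\varphi_0(x)=\varphi_0T_i(x)\quad\text{for all }i<n.$$
Let $\mathcal S_n$ be the pullback under $\varphi_0$ of the orbit relation of $\bar S'$. It is a finite Borel subrelation of $\RR$, and for $x$ outside a set of measure at most $2^{-n}$ it contains $(x,T_i(x))$ for all $i<n$.

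Now let $\RR_n=\bigcap_{l\geq n}\mathcal S_l$. This is an increasing sequence of finite Borel subrelations of $\RR$. By the Borel--Cantelli lemma, for almost every $x$ and every $i$, the pair $(x,T_i(x))$ belongs to some $\RR_n$. So $\RR$ is hyperfinite.

\medskip
\emph{(3) implies (1).} Let $(X_j)_{j\in\N}$ be the partition given by Lemma \ref{lem:hopf}, and choose bijections $\varphi_j:X\to X_j$ in $[[\RR]]$. Fix $n\geq1$ and an action of $\FF_n$ on $\N$ with finite orbits, such that every finite index subgroup is the stabilizer of infinitely many points. Define $\bar T\in[\RR]^n$ by
$$w(\bar T)\varphi_j(x)=\varphi_{wj}(x)\qquad(w\in\FF_n,\ j\in\N,\ x\in X).$$
The points of $X_j$ have the same stabilizer as $j$ and lie in pairwise distinct $\bar T$-orbits. So $\bar T$ is rich on every invariant Borel set which contains all but finitely many of the $X_j$. Transporting $\bar T$ by an element of $[[\RR]]$, we also see that every large set carries a rich action.

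Let $J$ be a finite invariant subset of $\N$, and put $X_J=\bigcup_{j\in J}X_j$. For $\bar S\in[\RR]^n$, let $Z_J(\bar S)$ be the union of the $\bar T$-orbits which are contained in $X_J$ and on which $S_i=T_i$ for all $i$. We claim that
\begin{quote}
$(*)$ every periodic tuple $\bar S$ is a limit of tuples $U\cdot\bar T$, where $U\in[\RR]$ is the identity on $Z_J(\bar S)$.
\end{quote}
Indeed, the set $Z=Z_J(\bar S)$ is invariant under both tuples. For $l$ larger than all the elements of $J$, let $W_l$ be the $\bar S$-saturation of $\bigcup_{j\geq l}X_j$. It is large and disjoint from $Z$, and $\mu(W_l)\to0$ because the $\bar S$-orbits are finite. Let $\bar S^{(l)}$ be a tuple which is equal to $\bar S$ outside $W_l$ and defines a rich action on $W_l$. Then $\bar S^{(l)}\to\bar S$. The tuples $\bar S^{(l)}$ and $\bar T$ agree on $Z$ and are both rich on $X\setminus Z$. By Lemma \ref{lem:rich}, they are conjugate by an element of $[\RR]$ which is the identity on $Z$. This proves $(*)$.

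Since $\RR$ is hyperfinite, periodic tuples are dense by Lemma \ref{lem:approx}. So $(*)$ shows that the conjugacy class of $\bar T$ is dense. Next, let $\eps>0$ and $V=\{U\in[\RR]:d_u(U,1)<\eps\}$, and choose $J$ such that $\mu(X_J)>1-\eps$. The set $X_J\setminus Z_J(\bar S)$ is contained in
$$\bigcup_{j,j'\in J}\varphi_j\varphi_{j'}\inv\big(\{x\in X_{j'}:S_i(x)\neq T_i(x)\text{ for some }i\}\big),$$
whose measure tends to $0$ as $\bar S\to\bar T$. Hence $\mu(Z_J(\bar S))>1-\eps$ for all $\bar S$ in some open neighborhood $O$ of $\bar T$. By $(*)$, the closure of $V\cdot\bar T$ contains all the periodic tuples of $O$, so it contains $O$. By Lemma \ref{lem:criterion}, the conjugacy class of $\bar T$ is comeager.
\end{proof}

\section{Further remarks}

Pairs cannot be replaced by single elements in condition (2) of Theorem \ref{thm:full}. In the proof that (3) implies (1), hyperfiniteness only served to make periodic tuples dense, and for $n=1$ they always are, by Lemma \ref{lem:approx}. Together with the argument involving $\nu(\supp S_1)$, this shows that for a relation without singleton classes, $[\RR]$ has a comeager conjugacy class if and only if $\RR$ preserves no absolutely continuous probability measure. The ergodic type III case was noted in \cite[Sec. 5]{KLM}.

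The generic tuples in our two theorems behave in opposite ways. In full groups they have finite orbits, as they do in $\mathfrak S_\infty$. In the group $G$ of Theorem \ref{thm:embed}, the generic $n$-tuple freely generates a discrete subgroup. Indeed, if $\bar g$ acts freely on $F^m$, then no nontrivial word in $\bar g$ belongs to $N_m$.

Finally, the group of Corollary \ref{cor:contractible} is not simple, since the maps which are trivial on a given subset of $X$ form a closed normal subgroup. The type III full groups of \cite{KLM} are simple, but they are quasi non-archimedean. We have not been able to decide whether every Polish group, or even $\R$, embeds into a \emph{simple} Polish group with ample generics.

\end{document}
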